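\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}

\begin{document}
\title{Nodal curves with a contact cubic and the Severi problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Severi problem for nodal plane curves which are simply tangent to a smooth cubic at every common point. In each even degree $d\geq4$ and each genus, the irreducible curves of this kind on a general cubic form exactly four irreducible families, one for each $2$-torsion point. As a consequence, the splitting of the cubic in double covers is a complete invariant of the embedded topology of the union, for any number of nodes and components. This determines all Zariski pairs formed by such unions.
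\end{abstract}

\section{Introduction}

Let $B$ and $\Gamma$ be curves in the complex projective plane $\bP^2$ which are tangent at every common point. One of them may then become reducible on a double cover branched along the other, in which case it is said to \textit{split}. When $B$ is a conic, the splitting of rational curves was studied by Artal Bartolo and Tokunaga \cite{AT}, and that of nodal curves of any genus by Bannai and Shirane \cite{BS}. When $B$ is a cubic, the splitting of $B$ is governed by torsion points. This case goes back to Artal Bartolo \cite{artal}, and was developed in \cite{shimada, shirane, ABST}.

The interest of splitting comes from Zariski pairs. Two plane curves form a \textit{Zariski pair} if they have the same combinatorial type, but no homeomorphism of $\bP^2$ takes one to the other. A \textit{Zariski $k$-plet} consists of $k$ curves any two of which form a Zariski pair (see \cite{survey}). Since homeomorphisms preserve splitting, it can show that two curves are different. It is much harder to know whether it detects every difference, because this calls for a description of all components of an equisingular family. Shimada gave such descriptions for a cubic with a smooth contact curve \cite{shimada}, and for a quartic with bitangents and contact conics \cite{shimada2}. Once arbitrarily many nodes are allowed, the question is a form of the Severi problem. Without tangency conditions, that problem was solved by Harris \cite{harris} (see also \cite{CHT}).

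In this paper we solve it for nodal curves with a simple contact cubic (Theorem~\ref{thm. severi}). It follows that equisingular deformation, homeomorphism and splitting define the same equivalence relation on the curves $B+\Gamma$ (Theorem~\ref{thm. topology}). The case of a smooth $\Gamma$ is due to Shimada \cite{shimada} and Shirane \cite{shirane}.

We show that every component of the family degenerates to a union of contact conics. Following Harris and Caporaso--Harris \cite{harris, CH}, we impose points on a line until the line breaks off, and control the limit by normal sheaves. We encode tangency by a root stack, as Cadman and Chen did to count rational curves tangent to a cubic \cite{cadman, CC}. Two difficulties arise which are absent in the classical case. The line may break off with multiplicity $2$ or $4$. It may also be joined to the rest of the curve only at points of $B$, so that the limit gives no smaller contact curve. We overcome the second difficulty by moving the line until it is tangent to $B$.

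In Section~\ref{sec. splitting}, we define the torsion class and state the main theorems. In Section~\ref{sec. twisted}, we prove the deformation and dimension estimates. In Section~\ref{sec. degeneration}, we degenerate an arbitrary component. In Section~\ref{sec. conics}, we connect the unions of conics and complete the proofs. The final section gives examples.

\section{Splitting of a contact cubic}\label{sec. splitting}

Let $B\subset\bP^2$ be a smooth cubic, $H$ its hyperplane class, and $B[2]$ the $2$-torsion subgroup of $\Pic^0(B)$.

\begin{Def}
We call $B$ a \textit{simple contact cubic} of a reduced curve $\Gamma$ if, at every common point, $\Gamma$ is smooth and has intersection multiplicity two with $B$. Then $d=\deg\Gamma$ is even and $\Gamma|_B=2T$. The \textit{torsion class} of $\Gamma$ is
\[ \eta(\Gamma):=[T-\tfrac d2H]\in B[2]. \]
We denote by $V_{d,g}(B)$ the variety of irreducible nodal curves of degree $d$ and geometric genus $g$ which have $B$ as a simple contact cubic.
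\end{Def}

\begin{Th}\label{thm. severi}
Let $d\geq4$ be even and $0\leq g\leq(d-1)(d-2)/2$.
\begin{enumerate}[\rm (i)]
\item For general $B$, the variety $V_{d,g}(B)$ has exactly four irreducible components, one for each torsion class. They have dimension $3d/2+g-1$.
\item The variety of all pairs $(B,\Gamma)$ with $B$ smooth and $\Gamma\in V_{d,g}(B)$ has exactly two irreducible components, given by $\eta(\Gamma)=0$ and $\eta(\Gamma)\neq0$.
\end{enumerate}
\end{Th}

\begin{Th}\label{thm. topology}
Let $\Gamma=\Gamma_1+\dots+\Gamma_s$ and $\Gamma'=\Gamma_1'+\dots+\Gamma_s'$ be nodal curves with simple contact cubics $B$ and $B'$. Assume that $\Gamma_i$ and $\Gamma_i'$ are irreducible, of the same degree and genus. Then the following conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item $(B,\Gamma_1,\dots,\Gamma_s)$ and $(B',\Gamma'_1,\dots,\Gamma'_s)$ belong to a connected equisingular family;
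\item there is a homeomorphism of $\bP^2$ taking $B$ to $B'$ and each $\Gamma_i$ to $\Gamma_i'$;
\item for each non-empty $I\subset\{1,\dots,s\}$, the cubic $B$ splits on the double cover branched along $\sum_{i\in I}\Gamma_i$ if and only if $B'$ splits on the one branched along $\sum_{i\in I}\Gamma'_i$;
\item there is an isomorphism $B[2]\to B'[2]$ taking each $\eta(\Gamma_i)$ to $\eta(\Gamma_i')$.
\end{enumerate}
\end{Th}

\begin{proof}[Proof of {\rm (i)}$\Rightarrow${\rm (ii)}$\Rightarrow${\rm (iii)}$\Rightarrow${\rm (iv)}]
Equisingular families are topologically locally trivial, which gives (ii). A homeomorphism lifts to the double covers of the complements. Splitting means that the preimage of $B\setminus\Gamma$ is disconnected, so (iii) follows (cf.\ \cite{shirane}). The cubic splits exactly when the equation of $\sum_{i\in I}\Gamma_i$ restricts to the square of a section of a power of $\calO_B(1)$, that is, when $\sum_{i\in I}\eta(\Gamma_i)=0$. Hence (iii) says that the maps $\bF_2^s\to B[2]$ and $\bF_2^s\to B'[2]$ have the same kernel, which gives (iv).
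\end{proof}

The remaining implication is proved, together with Theorem~\ref{thm. severi}, in Section~\ref{sec. conics}.

\section{Twisted maps and dimension estimates}\label{sec. twisted}

\subsection{Twisted maps}

Let $\calX$ be the square root stack of $\bP^2$ along $B$ \cite{cadman}. If $B$ is locally $y=0$, then $\calX$ has a chart $(x,z)$ with $z^2=y$ and involution $z\mapsto-z$. Let $\calK_{d,g}$ be the stack of balanced twisted stable maps $f:C\to\calX$ of degree $d$ and genus $g$, without marked points. It is a proper Deligne--Mumford stack \cite{AV}. Put
\[ n:=3d/2+g-1. \]
Such a map has an underlying stable map to $\bP^2$. Some nodes over $B$ carry a stabilizer of order two and are called \textit{twisted}; the other nodes are called \textit{ordinary}. Cutting a twisted node produces two twisted marked points. We use the following facts, which come from the square root of $f^*\calO(B)$ and of its section.
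\begin{itemize}
\item On a component not mapped into $B$, a branch has odd contact order with $B$ if and only if it is twisted.
\item If a subcurve of degree $a$ is cut out of $C$, the number of its twisted marked points is congruent to $a$ modulo $2$.
\item If no component is mapped into $B$, then $f$ is determined by the underlying stable map.
\end{itemize}

We call an irreducible component of $\calK_{d,g}$ \textit{birational} if its general member has smooth source and is birational onto its image. Normalization identifies $V_{d,g}(B)$ with an open subset of the union of these components.

\begin{Def}
An \textit{obstruction form} on a subcurve $A\subset C$ is a section $\xi$ of $(\omega_C\otimes f^*\Omega_{\calX})|_A$ whose image in $\omega_C^{\otimes2}|_A$ is zero. Its value at a node is called its \textit{residue}. We call $A$ \textit{flexible} if it has no non-zero obstruction form, and we call $f$ \textit{regular} if $C$ is flexible.
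\end{Def}

\begin{Lem}\label{lem. regular}
If $f$ is regular, then $\calK_{d,g}$ is smooth of dimension $n$ at $f$, the smoothing parameters of the nodes are part of a coordinate system, and $f$ follows any small deformation of $B$. If $A$ is flexible, then every small deformation of the complementary pointed map extends to a deformation of $f$ which keeps the nodes on $A$.
\end{Lem}
\begin{proof}
Relative to the smooth stack of twisted curves, deformations and obstructions of $f$ are given by $H^0$ and $H^1$ of $f^*T_{\calX}$ \cite{AGV}. Allowing locally trivial deformations of $C$, we see that obstructions relative to the smoothing parameters lie in the cokernel of $H^1(\omega_C^{-1})\to H^1(f^*T_{\calX})$. By Serre duality, this cokernel is dual to the space of obstruction forms. The dimension follows from Riemann--Roch, since $\deg f^*T_{\calX}=3d/2$. For the last assertion, twist both sheaves by the ideal of the complementary subcurve.
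\end{proof}

In particular, a regular map lies on only one component of $\calK_{d,g}$. Regularity and flexibility are open conditions, and the normalized components of a regular map are regular.

Let $C_j$ be the normalization of a component which is neither contracted nor mapped into $B$, and let $g_j$ be its genus. Let $N_j$ be its normal sheaf in $\calX$ modulo torsion, pushed forward to the coarse curve. If $C_j\to\bP^2$ is an immersion with contact orders at most two, then $N_j=\omega_{C_j}(3)(-T_j)$, where $T_j$ is the sum of the tangent points. Thus $\deg N_j$ is $1$ for a line transversal to $B$, it is $0$ for a simple tangent line, and it is $1$ for a simple contact conic. Under a covering, $N_j$ contains the pull-back of the corresponding sheaf below.

An obstruction form is conormal to $C_j$. This gives two rules.
\begin{itemize}
\item[(R1)] If $\xi$ has non-zero residue at no more than $u$ points of $C_j$, and $\deg N_j-u>2g_j-2$, then $\xi=0$ on $C_j$.
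\item[(R2)] The residue at a node is zero if $\xi$ vanishes on one branch. It is also zero if the node is ordinary and the images of its branches in a chart of $\calX$ are smooth and transversal.
\end{itemize}
By (R1), every member of $V_{d,g}(B)$ is regular.

We also use the conservation of intersection numbers in the following form.
\begin{itemize}
\item[(I)] Let $f_\epsilon\to f$, and let $L_\epsilon\to L$ be lines such that no component of $f_\epsilon$ maps onto $L_\epsilon$. Let $Y$ be a connected component of $f^{-1}(L)$ of degree $a>0$, whose adjacent branches have contact orders $m_i$ with $L$. Then $f_\epsilon$ meets $L_\epsilon$ near $Y$ with total multiplicity $a+\sum m_i$.
\end{itemize}

\subsection{Dimension estimates}

Let $\calF$ be an irreducible variety of integral curves $\Gamma\neq B$ of degree $e$. Suppose that the general member has geometric genus $\gamma$ and has $o$ \textit{odd points}, that is, branches of odd contact with $B$. As in \cite[Section~2]{CH}, the tangent space of $\calF$ at a general point injects into $H^0(N)$, where $N=\omega(3)$ on the normalization. In local coordinates, the section attached to a deformation is $\dot x\,dy-\dot y\,dx$. Hence it vanishes to order at least $\mu+\nu-1$ at a point where $x$ and $y$ keep the vanishing orders $\mu$ and $\nu$.

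Let $m_B(p)$ denote the contact order with $B$ at a point $p$ of the normalization. We say that $p$ \textit{admits the weight} $c\geq0$ if all these sections vanish at $p$ to order at least $\lfloor m_B(p)/2\rfloor+c$. Every point admits the weight $0$. Let $D$ be a fixed smooth curve, and $m$ the contact order with $D$ at $p$. By the estimate above, $p$ admits the weight
\begin{enumerate}[(a)]
\item $1$, if its image is a fixed point;
\item $m-1$, if its image lies on $D\setminus B$;
\item $m$, if its image is a fixed point of $D$ at which $D$ is not tangent to $B$;
\item $2$, if its image is a point at which $D$ is tangent to $B$, and $m\geq3$.
\end{enumerate}
If $m_B(p)\geq3$, then the weight $0$ and the weights in (a) and (c) can be increased.

\begin{Lem}\label{lem. dimension}
Choose admissible weights $c_p$, and put
\[ \sigma:=\frac{3e+o}{2}-\sum c_p,\qquad N':=N\Bigl(-\sum\bigl(\lfloor m_B(p)/2\rfloor+c_p\bigr)p\Bigr). \]
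If $\sigma\geq1$, then $\dim\calF\leq\sigma+\gamma-1$. If equality holds, the general member has the following properties.
\begin{enumerate}[\rm (i)]
\item If $\sigma\geq2$, then no weight can be increased, $N'$ is contained in the normal sheaf in $\calX$, and each odd point of weight $0$ moves along $B$.
\item If $\sigma\geq3$, then distinct odd points of weight $0$ have distinct images.
\item If $\sigma\geq4$ and all weights are $0$, then $\Gamma$ is nodal and is smooth along $B$.
\end{enumerate}
\end{Lem}
\begin{proof}
We have $\deg N'=2\gamma-2+\sigma$, so $h^0(N')=\sigma+\gamma-1$. In the case of equality, every section of $N'$ comes from $\calF$, and hence from a deformation of the twisted map. For $\sigma\geq2$ the sheaf $N'$ has no base points. This gives (i), because the value at a transversal point is its velocity along $B$. For $\sigma\geq3$ the sheaf separates two points, which gives (ii). For $\sigma\geq4$ it separates three points. A singular branch would give a base point. Two tangent branches, two branches through a point of $B$, or three branches through any point would give a linear relation among two or three values. This proves (iii).
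\end{proof}

Next we allow multiple covers. Fix a line $L$. Consider a family of twisted maps from smooth curves $C_j$ of genus $g_j$, with $t_j$ twisted points, which have degree $a$ over curves $\Gamma\neq L,B$. Put $d_j=ae$. Suppose that some points of $C_j$ over $L$ are distinguished, each being of one of three kinds. Here $m$ is the contact order with $L$.
\begin{itemize}
\item A \textit{fixed} point has constant image, and has weight $1$.
\item A \textit{sliding} point lies over $L\setminus B$, and has weight $m-1$.
\item A \textit{corner} point lies over a transversal point of $L\cap B$, and has weight $m$.
\end{itemize}
Let $c_j$ be the sum of the weights, and define the integer
\begin{equation}\label{eq. w}
w_j:=\frac{3d_j+t_j}{2}+g_j-1-c_j .
\end{equation}
If $a=1$ and there are $\ell$ sliding points, then B\'ezout's theorem gives
\begin{equation}\label{eq. sigma}
\sigma\geq\frac{e+o}{2}+\ell\geq1 .
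\end{equation}

\begin{Lem}\label{lem. cover}
The images $\Gamma$ form a family of dimension at most $w_j$. Assume moreover that all corner points are twisted, and that an untwisted fixed point shares its image with no other fixed or corner point. If equality holds and $a\geq2$, then $C_j$ is a double cover of a line, of one of the following types:
\begin{enumerate}[\rm (D1)]
\item $\Gamma$ is a general tangent line, $g_j=t_j=0$, and there is one sliding point;
\item $\Gamma$ is transversal to $B$, $g_j=1$, $t_j=0$, and there is one sliding point;
\item $\Gamma$ is transversal to $B$, $g_j=0$, $t_j=2$, and the two twisted points are distinguished and have the same image.
\end{enumerate}
In each case $C_j$ has no other points over $L$.
\end{Lem}
\begin{proof}
For $a=1$ this is Lemma~\ref{lem. dimension}. Let $a\geq2$. Let $p$ be a point of the normalization of $\Gamma$ below a distinguished point, with contact order $m$. If all distinguished points above $p$ are sliding, put $\mu_p=m$ and give $p$ the weight $m-1$. If they are all fixed, put $\mu_p=1$ and give $p$ the weight $1$. Otherwise put $\mu_p=m$ and give $p$ the weight $m$.

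Let $M=\sum\mu_p\leq e$, and let $\ell$ count the points $p$ of the first sort. By Lemma~\ref{lem. dimension}, the family of images has dimension at most
\[ b:=(3e+o)/2+\gamma-1-M+\ell . \]
We have $\varepsilon:=aM-\ell-c_j\geq0$, and
\begin{equation}\label{eq. cover1}
w_j-b=(a-1)\Bigl(\frac{3e}2-M\Bigr)+g_j-\gamma+\frac{t_j-o}{2}+\varepsilon .
\end{equation}
An untwisted point above an odd point has even ramification index. Hence the Riemann--Hurwitz formula gives $2g_j-2\geq a(2\gamma-2)+(ao-t_j)/2+\rho$, where $\rho$ is the ramification away from the odd points. Therefore
\begin{equation}\label{eq. cover2}
w_j-b\geq(a-1)\Bigl(\frac{3e}2-M+\gamma-1\Bigr)+\frac{(a-2)o}{4}+\frac{t_j}4+\frac\rho2+\varepsilon .
\end{equation}
The right side is non-negative for $e\geq2$. For $(e,o)=(1,3)$ it is at least $-1/2$, so the integer $w_j-b$ is non-negative. For $(e,o)=(1,1)$, formula (\ref{eq. cover1}) gives $w_j-b\geq(a-2+t_j)/2+g_j+\varepsilon\geq0$.

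Suppose that equality holds. Then $M\geq1$ by (\ref{eq. cover2}), and $\varepsilon=0$. Under our assumption, $\varepsilon=0$ means that above each $p$ there is either one totally ramified sliding point, or only distinguished twisted points. So $t_j/4+\rho/2>0$, which excludes $e\geq2$. For $(e,o)=(1,1)$ we obtain (D1). For $(e,o)=(1,3)$ we obtain $a+t_j+2\rho\leq4$. An odd $a$ would give $t_j\geq3$, so $a=2$, and we obtain (D2) or (D3).
\end{proof}

\begin{Lem}\label{lem. rational}
Let $V$ be a component of $\calK_{d,0}$ whose general member is regular with smooth source. Then either $V$ is birational, or its general member covers a tangent line of $B$.
\end{Lem}
\begin{proof}
Suppose that the general member has degree $a\geq2$ over its image. It has at most $2a-2-ao/2$ branch points other than the odd points. Thus
\[ 3ae/2-1\leq(3e+o)/2-1+2a-2-ao/2 . \]
This reads $(a-1)(3e+o-4)\leq0$, so $e=o=1$.
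\end{proof}

\section{Degeneration of contact curves}\label{sec. degeneration}

By a \textit{double line} we mean a member of $\calK_{2,0}$ with smooth source which covers a simple tangent line, or a member of $\calK_{2,1}$ with smooth source which covers a transversal line. We call a regular map \textit{broken} if
\begin{itemize}
\item it has at least one node, and all its nodes are ordinary;
\item each component is birational onto its image or is a double line;
\item distinct components have distinct images.
\end{itemize}
This section is devoted to the following theorem.

\begin{Th}\label{thm. broken}
Let $V$ be a birational component of $\calK_{d,g}$, where $d\geq4$ and $(d,g)\neq(4,0)$. Then $V$ contains a broken map.
\end{Th}

Note that $\dim V=n$: deformation theory gives the lower bound, and Lemma~\ref{lem. dimension} the upper bound.

\subsection{Breaking off a line}

\begin{Prop}\label{prop. line}
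Let $L$ be a general line. Then $V$ contains a regular map with source $Y\cup A$ satisfying the following conditions.
\begin{enumerate}[\rm (i)]
\item $Y$ is connected and is mapped onto $L$. Its degree $a$, the number $t$ of twisted nodes in $Y\cap A$, and its arithmetic genus $p$ satisfy
\[ (a,t,p)\in\{(4,0,0),\ (2,0,1),\ (2,2,0),\ (1,3,0)\}. \]
\item $Y$ consists of one irreducible curve over $L$ and possibly some contracted rational trees, which lie off $B$ and meet $A$.
\item $A$ is flexible, and is a disjoint union of smooth curves. Each of them is birational onto a curve other than $L$ and $B$, or is of type {\rm (D1)}, {\rm (D2)} or {\rm (D3)}. Their images are distinct, except possibly for tangent lines attached by twisted nodes.
\end{enumerate}
\end{Prop}
\begin{proof}
\textit{Step 1: the limit.} Choose distinct points $p_1,\dots,p_{d+1}\in L\setminus B$. Let $W_0$ be the image of $V$ in $|\calO(d)|$; it has dimension $n\geq d+1$. Let $W_i$ be a component of the locus in $W_{i-1}$ of curves through $p_i$. All members of $W_{d+1}$ contain $L$. Let $\kappa\geq1$ be the first index with this property, so that $\dim W_\kappa\geq n-\kappa$.

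A general member of $W_\kappa$ is the image of a map $f\in V$ which is a limit of maps whose images pass through $p_1,\dots,p_{\kappa-1}$ and do not contain $L$. There are finitely many possibilities for the discrete data below, so we may assume them constant on a family dominating $W_\kappa$.

Let $C_j$ be the normalizations of the components which are neither contracted nor mapped onto $L$. A \textit{piece} is a connected component of the union of the other components, or a node joining two branches of the $C_j$. For a piece $P$, let $a$ be its degree, $p$ its arithmetic genus, $r$ the number of adjacent branches of the $C_j$, and $t$ the number of twisted ones among them. For a node we put $p=0$ and $r=2$. Then
\begin{equation}\label{eq. n}
n=\sum_j\Bigl(\frac{3d_j}2+g_j-1\Bigr)+\sum_P\Bigl(\frac{3a}2+p-1+r\Bigr).
\end{equation}

We distinguish the branches adjacent to pieces of positive degree, as sliding or corner points. For such a piece, write $r=r_0+r_B$ accordingly. For each $i<\kappa$ such that $p_i$ lies on some other branch of the $C_j$, we distinguish one such branch as a fixed point. By (I), the number of remaining indices $i<\kappa$ is at most $\sum_{a>0}(a+\sum m)$. Hence
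\[ \kappa-1\leq\sum_jc_j+\sum_{a>0}(a+r_0). \]
Together with (\ref{eq. w}) and (\ref{eq. n}), this gives
\begin{equation}\label{eq. lower}
\dim W_\kappa\geq\sum_jw_j+\sum_Ps(P)-1,
\end{equation}
where
\[ s(P):=\begin{cases} a/2+p-1+r_B-t/2 & \text{if } a>0,\\ p-1+r-t/2 & \text{if } a=0.\end{cases} \]
Since $t\equiv a \pmod 2$, these are integers. For $a=0$, stability gives $s(P)\geq0$, with equality only for a twisted node.

\textit{Step 2: pieces of positive degree.} Let $P$ be such a piece. If a normalized component of $P$ has degree $a'>0$, genus $g'$ and $t'$ twisted points, then the Riemann--Hurwitz formula at the three points of $L\cap B$ gives $2g'-2\geq-(a'+t')/2$.

Let $Z$ run over the maximal connected contracted subcurves of $P$, and the nodes of $C$ on $P$ which lie on no contracted component. Let $h_Z$ be the genus of $Z$. Let $r_Z\geq1$ count its adjacent branches mapped onto $L$, and let $t'_Z$ count the twisted ones among these. Let $t_Z$ count its adjacent twisted branches on the $C_j$. Summing, we obtain
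\begin{equation}\label{eq. RH}
2p-2+\frac{a+t}2\geq\sum_Z\Bigl(2(r_Z-1+h_Z)+\frac{t_Z-t'_Z}2\Bigr).
\end{equation}
As $t_Z\equiv t'_Z\pmod 2$, each summand is non-negative, and it is at least $1$ if $r_Z\geq2$. Hence $s(P)\geq(a+t)/4+r_B-t>0$, and so $s(P)\geq1$.

\textit{Step 3: equality.} By Lemma~\ref{lem. cover}, the image of $C_j$ moves in dimension at most $w_j$, unless it is $B$. In the latter case it does not move, while $w_j\geq d_j/2>0$. Comparing with (\ref{eq. lower}), we find:
\begin{itemize}
\item there is exactly one piece $Y$ of positive degree, and $s(Y)=1$;
\item all other pieces are twisted nodes, and no $C_j$ is mapped onto $B$;
\item the image of $C_j$ moves in dimension $w_j$, and distinct images move independently;
\item two of the $C_j$ have the same image only if both have $w_j=0$.
\end{itemize}
From $s(Y)=1$ we get $r_B=t$ and $a+t\leq4$. If $a$ is odd, then $Y$ has a twisted adjacent branch over each point of $L\cap B$, so $t\geq3$. This proves (i).

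The left side of (\ref{eq. RH}) is $1$ in the case $(2,0,1)$, and $0$ otherwise. Hence $h_Z=0$, $r_Z=1$ and $t_Z\leq1$ for all $Z$, except possibly for one twisted node in the case $(2,0,1)$. That node must be a self-node of a double cover of $L$. By stability and $r_B=t$, no contracted subcurve lies over $B$. This proves (ii).

Since $r_B=t$, the second part of Lemma~\ref{lem. cover} applies. Thus each $C_j$ is birational or of type (D1), (D2) or (D3). By (\ref{eq. sigma}), $w_j=0$ occurs only for a birational component with $\sigma=1$, which is a tangent line with one fixed or corner point.

Suppose that a twisted node joins two branches of the $C_j$. Both lie on birational components. If both components have $\sigma=1$, they form a connected component of $C$, which is impossible. So one branch moves along $B$ by Lemma~\ref{lem. dimension}~(i). By independence, the other branch lies on the same component. Then $e\geq3$ and $o\geq2$, so $\sigma\geq3$, contrary to Lemma~\ref{lem. dimension}~(ii). Thus the $C_j$ are smooth and disjoint in $C$. Let $A$ be their union.

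\textit{Step 4: regularity.} Let $C_j$ be birational with $\sigma\geq2$. Its corner points are transversal to $B$ and have positive weight. So $N'$, twisted down by the sliding points, is contained in $N_j$ twisted down by all nodes. By (\ref{eq. sigma}) it has degree greater than $2g_j-2$, and (R1) applies.

If $\sigma=1$, then $C_j$ is a tangent line through a point of $L\cap B$, and it is simple because $L$ is general. In this case and in the cases (D1), (D2), (D3), rule (R1) applies with
\[ \deg N_j-u\geq 0-1,\quad 0-1,\quad 2-1,\quad 2-2, \]
respectively. Therefore $A$ is flexible.

An obstruction form on $C$ thus vanishes on $A$, and then on the contracted trees by the residue theorem. On the remaining irreducible curve it is a section of $\omega\otimes f^*\calO(-1)$, which has degree $2p-2-a<0$. Hence $f$ is regular.
\end{proof}

\subsection{Producing an ordinary node}

\begin{Lem}\label{lem. conic}
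Suppose that $V$ contains a regular map whose nodes are all twisted, and which has a component $Q$ mapped isomorphically onto a conic. If $Q$ carries exactly two nodes and its complement is flexible, then $V$ contains a broken map.
\end{Lem}
\begin{proof}
Write $Q|_B=q_1+q_2+2D$. By Lemma~\ref{lem. regular}, we may assume that $q_1$ and $q_2$ are general. Let $D$ move in its pencil, and keep the complement of $Q$ fixed. Choose $x_1$ with $q_1+2x_1\sim H$, and let $x_1+x_2$ be the member of the pencil through $x_1$. Then $q_2+2x_2\sim H$. So $Q$ degenerates to two tangent lines, joined by an ordinary node off $B$. The limit is regular by (R1) and (R2).

Now smooth all twisted nodes. Each resulting component is birational, since its limit contains one of the two general tangent lines with multiplicity one. For the same reason, the images are distinct.
\end{proof}

\begin{Lem}\label{lem. tangent}
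In Proposition~\ref{prop. line}, suppose that $(a,t,p)=(1,3,0)$, that there is no ordinary node, and that every component of $A$ has degree at least three. Then $V$ contains a broken map.
\end{Lem}
\begin{proof}
The deformations keeping the three nodes form a family of dimension $n-3$, on which the map to $|\calO(d)|$ is generically finite. Since $A$ is flexible, $L$ moves freely in this family. Let $L$ tend to a general tangent line $L_0$, with $L_0|_B=2q+q'$. By semicontinuity of fibre dimension, the limits of the image of $A$ form a family of dimension at least $n-5$.

Take a general such limit, and let $A_0$ be a corresponding stable limit of $A$ with its three twisted marked points. Two of the marks lie over $q$, and one over $q'$. Each connected component of $A_0$ has a mark and has degree at least three.

\textit{Step 1: the structure of $A_0$.} Let $C_j$ now be all the normalized non-contracted components of $A_0$. The pieces are the maximal connected contracted subcurves, and the nodes and marks not on them; such a mark has $p=0$ and $r=t=1$. Let $\mu$ be the number of marks on a piece, so that $t\equiv\mu\pmod2$.

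We distinguish $c$ adjacent branches of each piece as fixed points: none if $\mu=0$; one twisted branch if $\mu=1$; one branch if $\mu=2$ and $t=0$; two twisted branches if $\mu=2$ and $t>0$. Since $\chi(\calO_A)=3-g$, we have
\[ n-5=\sum_jw_j+\sum_Ps(P),\qquad s(P):=p-1+r-\frac{t+\mu}2+c . \]
Here $s(P)\geq0$. Equality holds only for a twisted node, for a single mark, and for a contracted rational curve with two marks and one ordinary node.

Components over $B$ have $w_j>0$, and Lemma~\ref{lem. cover} applies to the components over neither $B$ nor $L_0$. A component over $L_0$ has no twisted point over $q$. Hence it has $c_j\leq2$, and a distinguished point over $q'$ is twisted. By (\ref{eq. w}), it has $w_j>0$ unless $d_j=1$ and $c_j\geq1$, in which case $w_j=1-c_j$.

Suppose that a component $\Lambda$ has $w_j=-1$. Then all marks lie on pieces adjacent to $\Lambda$, so $A_0$ is connected, and no other component has a distinguished point. The dimension bound gives $\sum s(P)\leq1$. Some piece $P$ joins $\Lambda$ to another component, and it is not a twisted node. So $s(P)=1$, this piece is unique, and all other components attain equality in Lemma~\ref{lem. cover}. They are therefore birational with $\sigma\geq2$. By Lemma~\ref{lem. dimension}~(i), they avoid $q$ and $q'$ and are transversal to $L_0$. Thus $P$ lies off $B$ and has $r=2$. By (I), the nearby curves $A$ meet $L$ with total multiplicity $2$ near $\Lambda$ and its pieces. This is absurd, as the three marks lie there.

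Hence all $w_j\geq0$, all $s(P)=0$, and equality holds throughout. Type (D3) would be a connected component of degree two, so all $C_j$ are birational. Twisted nodes are excluded as in Step~3 of Proposition~\ref{prop. line}, with a copy of $L_0$ treated like a line with $\sigma=1$. Indeed, two such lines joined by a twisted node would form a connected component of degree two.

Thus the $C_j$ are disjoint in $A_0$, have distinct images of degree at least three, and have $\sigma\geq3$. By Lemma~\ref{lem. dimension}~(i), they are immersed, have contact orders at most two with $B$, and the marked branch over $q'$ is transversal to $L_0$.

\textit{Step 2: two marked branches over $q$.} Suppose that the two marks over $q$ are separate pieces. The limit of the whole curve consists of $A_0$, the line $L_0$, and a contracted rational curve $E$. The curve $E$ is joined to $L_0$ by an ordinary node, and to $A_0$ by two twisted nodes.

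By Lemma~\ref{lem. dimension}~(i) and (R1), an obstruction form $\xi$ vanishes on $A_0$. In a chart $(x,z)$ at $q$, the residue theorem on $E$ shows that its residue at the ordinary node has no $dx$-component. This residue is also conormal to the lift of $L_0$, which is transversal to $z=0$. So it is zero. Then $\xi$ vanishes on $L_0$ by (R1), and on $E$ because the double cover of $E$ is rational. The limit is therefore regular, and its image is reduced. Smoothing the twisted nodes gives a broken map.

\textit{Step 3: one marked branch over $q$.} Otherwise the marks have collided on a branch tangent to $B$ at $q$. By (d) and Lemma~\ref{lem. dimension}~(i), this branch has contact exactly two with $L_0$. Glue $L_0$ to the $C_j$ by a tacnode over $q$ and a node over $q'$. We get a connected reduced curve $C_0$ of arithmetic genus $g$, and a map $f_0:C_0\to\bP^2$ which is locally an embedding. The nearby maps $L\cup A\to\bP^2$ are flat deformations of $f_0$.

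The normal bundle of $f_0$ is $N=\omega_{C_0}(3)$. At each point of $f_0^{-1}(B)$, the local equation of $C_0$ cuts an even divisor on $B$. Let $T\subset C_0$ be the union of the halves of these divisors. Its ideal $I_T$ properly contains the ideal $\calO(-3)$ of $f_0^{-1}(B)$. A non-zero homomorphism $I_T\to\calO(-3)$ would restrict to a non-zero scalar on this ideal. It would then split off a torsion summand of $I_T$, which is impossible. By duality, $H^1(N\otimes I_T)=0$.

So $f_0$ is unobstructed and $H^0(N)\to H^0(N|_T)$ is onto. Among monic polynomials, the squares form a submanifold whose normal space at $v^2$ is $\bC[x]/(v)$. Consequently, the deformations of $f_0$ whose local divisors on $B$ stay even form a smooth germ $\calD$ of dimension $h^0(N)-3d/2=n$. It contains an open part of $V$, near the maps $L\cup A\to\bP^2$. Hence its general member belongs to $V$.

Now deform the $C_j$, keeping their contact orders with $B$ and the marked point $q'$, but releasing $q$. These deformations are unobstructed by (R1). By Lemma~\ref{lem. dimension}~(i), the tangent point moves away from $q$, and the branch meets $L_0$ transversally at two points off $B$. Gluing at these points and at $q'$ gives a member of $\calD$ with nodal source, and hence a member of $V$. It is regular by (R1) and (R2). Smoothing its twisted node gives a broken map.
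\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm. broken}]
Take a map as in Proposition~\ref{prop. line}. The curve $A$ is non-empty, since $d\geq4$ and $(d,g)\neq(4,0)$. By Lemma~\ref{lem. regular}, we may replace $Y$ by a general deformation. In the four cases of (i), it becomes respectively
\begin{itemize}
\item a birational quartic, by Lemma~\ref{lem. rational};
\item a double line of genus one;
\item a smooth conic, since it moves in dimension three, while the double covers of this type move in dimension two;
\item a line.
\end{itemize}
If $Y\cap A$ contains an ordinary node, we smooth the twisted ones. When $t>0$, the component containing $Y$ is birational, because the image of $Y$ occurs with multiplicity one in its limit. The result is a broken map.

Suppose that all nodes are twisted. In the case $(2,2,0)$, we apply Lemma~\ref{lem. conic}. In the case $(1,3,0)$, the nodes have distinct images, so all components of $A$ are birational. If one of them is a line, it carries one node. Smoothing that node produces a conic to which Lemma~\ref{lem. conic} applies. If one of them is a conic, it carries two nodes. Its complement is flexible by (R1) and (R2), so Lemma~\ref{lem. conic} applies again. The remaining case is Lemma~\ref{lem. tangent}.
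\end{proof}

\section{Configurations of contact conics}\label{sec. conics}

For $0\neq\eta\in B[2]$, each $T\in|H+\eta|$ determines a unique conic with $Q|_B=2T$. Thus the conics of class $\eta$ are parametrized by $\calQ_\eta=|H+\eta|\cong\bP^2$. The singular ones form a one-dimensional family of pairs of tangent lines meeting on $B$. No reduced conic has class $0$.

The map $\operatorname{Sym}^2H^0(H+\eta)\to H^0(2H)$ is an isomorphism. So the members of $\calQ_\eta$ through a point $x\in\bP^2$ form a conic in $\calQ_\eta$, and these conics form a net without base points. By Bertini's theorem, the conic attached to a general $x$ is smooth.

\begin{Def}
A \textit{configuration} is a map from a connected nodal curve whose components are mapped isomorphically onto smooth conics $Q_1,\dots,Q_k$, such that $\sum Q_i$ is nodal and has $B$ as a simple contact cubic. Its \textit{graph} has $k$ vertices and $n_{ij}\leq4$ edges between $i$ and $j$, where $n_{ij}$ is the number of points of $Q_i\cap Q_j$ which are glued in the source.
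\end{Def}

Configurations are regular by (R1) and (R2), and have genus $\sum n_{ij}-k+1$.

\subsection{Connecting configurations}

\begin{Lem}\label{lem. monodromy}
The configurations with given classes $\eta(Q_i)$ and a given graph form an irreducible family.
\end{Lem}
\begin{proof}
It suffices to show that monodromy permutes the four points of $Q_i\cap Q_j$ arbitrarily, while fixing all other intersection points. Fix general conics $Q_j$ for $j\neq i$, and let $Q_i$ vary in $\calQ_\eta$. The monodromy is transitive on $Q_i\cap Q_j$, because the members of $\calQ_\eta$ through a general point of $Q_j$ form an irreducible curve.

Since $\calQ_\eta$ is simply connected, the monodromy group is generated by loops around the curves along which transversality fails. A general singular member is transversal to all $Q_j$. A smooth member has $\sigma=3$. By (a), (b), (d) and Lemma~\ref{lem. dimension}, only finitely many smooth members have two tangencies, or one contact of order at least three, with the $Q_j$. Hence each generator is trivial or is a transposition within one set $Q_i\cap Q_j$. A transitive group generated by transpositions is the symmetric group, and the assertion follows.
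\end{proof}

\begin{Prop}\label{prop. graph}
All configurations of genus $g$ with given classes $\eta(Q_i)$ lie on the same component of $\calK_{2k,g}$.
\end{Prop}
\begin{proof}
We first show that an edge $jl$ can be replaced by an edge $il$ whenever $n_{ij}\geq1$, $n_{jl}\geq1$ and $n_{il}\leq3$. Let $Q_i,Q_j,Q_l$ pass through a general point $x$, the conics being otherwise general. Distinct points impose distinct irreducible conditions on $Q_l$, so $x$ is the only triple point. Join the three branches at $x$ by a contracted rational curve. Glue at other points according to the graph with one edge $ij$ and one edge $jl$ removed.

This map is regular by (R1) and (R2). Smoothing one of the three nodes on the contracted curve gives configurations with any two of the edges $ij$, $jl$, $il$ near $x$. With Lemma~\ref{lem. monodromy}, this justifies the move.

If a vertex $l$ has distance two from the vertex $1$, a move makes it adjacent to $1$ and removes no edge at $1$. So we may assume that $n_{1l}\geq1$ for all $l>1$. Keep one edge $1l$ for each $l$. The other $g$ edges are distributed among places $1l$ of capacity three and places $jl$ of capacity four. An edge can be moved in either direction between $1l$ and $jl$ whenever there is room. These moves connect all the places, and hence connect any two distributions of $g$ edges.
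\end{proof}

\subsection{Rational quartics}

\begin{Prop}\label{prop. quartic}
Let $B$ be general. Then every birational component of $\calK_{4,0}$ contains a configuration, and exactly one of them has torsion class $0$.
\end{Prop}
\begin{proof}
By Lemma~\ref{lem. dimension}, the general member of such a component lies in $V_{4,0}(B)$. Let $\mathcal R$ be the variety of all pairs $(B,\Gamma)$ with $\Gamma\in V_{4,0}(B)$. We claim that $\mathcal R$ has at most two components.

Up to a projective transformation, a $3$-nodal irreducible quartic is parametrized by $\varphi=(q_2q_3,q_1q_3,q_1q_2)$, where $q_i(v)=\det(v,v_i)\det(v,v_i')$ for some $v_i,v_i'\in\bC^2$. For $\{i,j,l\}=\{1,2,3\}$, we have $\varphi(v_i)=\lambda_i\varphi(v_i')$ with $\lambda_i=(q_jq_l)(v_i)/(q_jq_l)(v_i')$. A simple contact cubic pulls back to $u^2$ for a binary sextic $u$. Conversely, $u^2$ comes from a unique cubic exactly when
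\[ u(v_i)=\pm\lambda_i^{3/2}u(v_i')\qquad(i=1,2,3). \]
For each choice of signs, these are three independent linear conditions on $u$. Modulo squares we have $\lambda_i=R_{ij}R_{il}$, where $R_{ij}$ is the resultant of $q_i$ and $q_j$. The three resultants are independent modulo squares. So the eight choices of signs form two orbits under monodromy, which proves the claim.

Smoothing a configuration of two conics gives quartics of class $0$ if the classes agree, and of non-zero class otherwise. Hence, as $B$ varies, monodromy is transitive on the birational components of class $0$, and on those of non-zero class. Since one component of each kind contains a configuration, all of them do.

Finally, consider two general rational double lines glued at one point. These maps are regular and form an irreducible family, so they lie on a single component. It has class $0$, and it is birational by Lemma~\ref{lem. rational}. It is also preserved by monodromy. Therefore it is the only birational component of class $0$.
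\end{proof}

\subsection{Proof of the main theorems}

We use the following \textit{replacement} operation. Let $f\in V$ be regular, with only ordinary nodes and no contracted components. Suppose that the nodes cannot move when the normalized components $f_j$ are kept fixed. The deformations of $f$ keeping all nodes have dimension $\sum(3d_j/2+g_j-1)$. Hence they dominate the product of the components $V_j\subset\calK_{d_j,g_j}$ through the $f_j$. By properness, $V$ contains a map obtained by specializing the $f_j$ to any prescribed members $f_j'\in V_j$.

We always choose the $f_j'$ so that their images meet transversally in general points. If $f_j$ is glued to itself, then $f_j'$ will be either a general member of $V_j$ or a configuration. A configuration is locally an embedding, so two distinct points with the same image cannot come together in the limit. Thus the limit is obtained by gluing the $f_j'$ at pairs of smooth points, and it has no further components.

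\begin{Prop}\label{prop. conics}
For general $B$, every birational component $V$ of $\calK_{d,g}$ contains a configuration.
\end{Prop}
\begin{proof}
We use induction on $(d,g)$ in lexicographic order. The case $d=2$ is clear, and $(4,0)$ is Proposition~\ref{prop. quartic}. Otherwise $V$ contains a broken map by Theorem~\ref{thm. broken}. By induction, we can replace its birational components by configurations.

A double line of genus one has an equation $w^2=\lambda F|_L$, where $F=0$ defines $B$ and $\lambda$ is a linear form. We replace it by its limit as $L$ tends to a general tangent line. This is a rational double line with an ordinary node over the tangent point. In the chart with $z=w/\sqrt\lambda$, the two branches of the node are transversal. In particular, the node cannot move.

We now have a member of $V$ whose normalized components are conics and rational double lines in general position. It is regular by (R1) and (R2). If a double line occurs, smooth one node joining it to another component. By Lemma~\ref{lem. rational}, the new component is a birational rational quartic. By Proposition~\ref{prop. quartic}, we can replace it by two conics. Repeating this removes all the double lines.
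\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm. severi}]
Let $B$ be general and $d=2k$. Let $\eta_1,\eta_2,\eta_3$ be the non-zero elements of $B[2]$. By Propositions~\ref{prop. conics} and \ref{prop. graph}, a birational component $V$ contains a configuration, and is determined by the numbers $k_i$ of its conics of class $\eta_i$. The torsion class of $V$ is $\eta=\sum k_i\eta_i$.

Suppose that $k_i\geq2$. By Proposition~\ref{prop. graph}, we may assume that two conics of class $\eta_i$ are adjacent. Smoothing a node between them gives a rational quartic of class $0$. By the uniqueness in Proposition~\ref{prop. quartic}, we can replace it by two conics of any one class $\eta_j$. Hence $V$ depends only on the $k_i$ modulo $2$. These residues are determined by $\eta$ and $k$, because the kernel of $\bF_2^3\to B[2]$ is spanned by $(1,1,1)$. So there is at most one component of each class.

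Conversely, since $k\geq2$, every $\eta$ is a sum of $k$ non-zero classes. A connected graph with $n_{ij}\leq4$ can have any number of edges from $k-1$ to $2k(k-1)$. This gives all genera from $0$ to $(d-1)(d-2)/2$. Smoothing the nodes of the source of such a configuration gives a member of $V_{d,g}(B)$ of class $\eta$. This proves (i).

By Lemma~\ref{lem. regular}, every component of the variety of pairs dominates the space of smooth cubics. The monodromy of plane cubics acts on $B[2]$ as the full group $\operatorname{GL}_2(\bF_2)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of {\rm (iv)}$\Rightarrow${\rm (i)} in Theorem~\ref{thm. topology}]
By Lemma~\ref{lem. regular}, we may deform both curves so that their cubics are general. Using the monodromy on $B[2]$, we may further assume that $B=B'$ and $\eta(\Gamma_i)=\eta(\Gamma_i')$ for all $i$. Then $\Gamma_i$ and $\Gamma_i'$ belong to one irreducible family, by Theorem~\ref{thm. severi} or by the irreducibility of $\calQ_\eta$. In the product of these families, the tuples whose union is nodal and has $B$ as a simple contact cubic form a Zariski open subset. It is a connected equisingular family containing both tuples.
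\end{proof}

\section{Examples}\label{sec. examples}

\begin{Ex}
Let $B$ be given by $y^2=(x-e)\phi(x)$, where $\phi$ is monic and quadratic. Let $\eta$ be the class of $(e,0)-\infty$. The conics of class $\eta$ are
\[ (x-e)(a+bx)^2+2cy(a+bx)+c^2\phi(x)+b^2\bigl(y^2-(x-e)\phi(x)\bigr)=0, \]
for $(a:b:c)\in\bP^2$. Indeed, the cubic terms cancel, and the left side restricts to $(x-e)\bigl(a+bx+cy/(x-e)\bigr)^2$ on $B$.

Three general contact conics form a sextic with $12$ nodes. For $0\leq r\leq10$, smoothing $12-r$ nodes which connect the conics gives an irreducible $r$-nodal sextic. If the three classes are distinct, then $B$ splits on the double cover branched along the sextic. Otherwise it does not. We obtain a Zariski pair of degree nine for every $r$.
\end{Ex}

The same happens in every degree, and nothing else does.

\begin{Cor}
Let $d\geq4$ be even and $0\leq r\leq(d-1)(d-2)/2$. The unions of an irreducible $r$-nodal curve of degree $d$ with a simple contact cubic have exactly two embedded topological types. They give a Zariski pair, but no Zariski $3$-plet.
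\end{Cor}
\begin{proof}
A homeomorphism preserves the degrees of the components, so Theorems~\ref{thm. severi} and \ref{thm. topology} apply.
\end{proof}

\begin{Cor}
Fix distinct even degrees $d_1,\dots,d_s\geq4$, and genera $0\leq g_i\leq(d_i-1)(d_i-2)/2$. The largest Zariski $k$-plet formed by the curves $B+\Gamma_1+\dots+\Gamma_s$ of Theorem~\ref{thm. topology} with these data has
\[ k=\frac{4^s+3\cdot2^s+2}{6}. \]
\end{Cor}
\begin{proof}
Every tuple of torsion classes occurs by Theorem~\ref{thm. severi}, and by Lemma~\ref{lem. dimension} the components can be put in general position. By Theorem~\ref{thm. topology}, $k$ is the number of orbits of $\operatorname{GL}_2(\bF_2)$ on $(\bF_2^2)^s$. Burnside's lemma gives the formula.
\end{proof}

\begin{Rem}
The proof uses the positivity of $-(K_{\bP^2}+\frac12B+L)$, through (\ref{eq. sigma}) and the inequality $s(P)\geq1$. This positivity fails for contact quartics, and for contact of order three or more with a cubic. Those cases are not settled here.
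\end{Rem}

\end{document}
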